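\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\E{\mathbb E}\def\p{\mathbb P}\def\S{\mathcal S}
\def\F{\mathscr F}\def\C{\mathscr C}\def\d{\mathrm d}\def\e{\mathrm e}
\def\La{\Lambda}\def\de{\delta}\def\veps{\varepsilon}
\def\la{\langle}\def\raa{\rangle}\def\one{\mathbf 1}\def\HS{\mathrm{HS}}

\begin{document}

\title{Stabilization of state-dependent regime-switching processes from discrete time observations: a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stabilization of a diffusion with state-dependent switching when the state and the regime are both observed with period $\tau$. The theorem of Shao and Xi [arXiv:1809.03083] is improved in three respects. First, global almost sure exponential stability is obtained from averaging conditions on the switching rates at the origin and at infinity only, without monotonicity or comparison with Markov chains. In dimension at least two, for rates with an irreducible limit at infinity, these conditions are necessary and sufficient for a gain to stabilize all Lipschitz systems with a given growth bound. Second, sampling adds at most $K\tau$ to the bound on the Lyapunov exponent, with $K$ explicit, and this order is optimal. Third, superlinear coefficients, matrix gains and certain unbounded rates are allowed.
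\end{abstract}

\section{Introduction}

We consider the long time behavior of the controlled system
\begin{equation}\label{eq}
\d X(t)=\big[a(X(t),\La(t))-B(\La(\de(t)))X(\de(t))\big]\d t+\sigma(X(t),\La(t))\d W(t)
\end{equation}
in $\R^d$. The controller sees $(X,\La)$ at the times $0,\tau,2\tau,\dots$, and $\de(t)=[t/\tau]\tau$ is the last of them up to $t$. The gains $B(i)$ are $d\times d$ matrices, and $W$ is a $d$-dimensional Brownian motion. The regime $\La$ takes values in $\S=\{1,\dots,M\}$ and jumps according to
\begin{equation}\label{sw}
\p\big(\La(t+\Delta)=j\,\big|\,\La(t)=i,\ X(t)=x\big)=q_{ij}(x)\Delta+o(\Delta),\qquad j\ne i,
\end{equation}
with conservative rate matrices $Q_x=(q_{ij}(x))$. We write $q_i(x)=-q_{ii}(x)$.

Stabilization of switching diffusions from discrete observations goes back to Mao \cite{M13}; see also \cite{You}. When $\La$ is a Markov chain independent of $W$, much is known even if the regime is sampled too. Shao \cite{Sh17} treated mean square stability, and Song, Lu, Zheng and Mao \cite{Song} almost sure stability. Li, Mao, Mukama and Yuan \cite{LMMY} gave sharp mean square criteria, and covered response lags and superlinear coefficients. Invariant measures are studied in \cite{LS}. Without switching, Sun et al.\ \cite{Sun} recently treated merely locally Lipschitz coefficients. They obtain stability with high probability, for a period depending on the initial value.

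For state-dependent switching without sampling, it is known that stability in probability can be read from $Q_0$, and that recurrence depends on the rates far from the origin; see \cite{KZY,NY,SWW,YZ}. The closest earlier work on the global stability of \eqref{eq}--\eqref{sw} is that of Shao and Xi \cite{SX}, whose arXiv version we quote. They take $B(i)=b(i)I$, bounded rates, and Lipschitz coefficients with
\begin{equation}\label{C}
2\la x,a(x,i)\raa+\|\sigma(x,i)\|_{\HS}^2\le C(i)|x|^2 .
\end{equation}
They enclose $\La$ between two Markov chains, a method developed further in \cite{Sh22}. Their Theorem 3.4 gives $X(t)\to0$ a.s.\ for monotone $b$ and $C$ under three spectral conditions. The enclosing chains reflect the worst rates in the whole space, and the sampling error is of order $\sqrt\tau$. Moreover, $C$ and $b$ occur in separate conditions, so the gain cannot compensate the growth (see Remark \ref{compare}).

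Our main result, Theorem \ref{main}, removes these restrictions. To describe a special case, let $Q_x$ be continuous and irreducible, with an irreducible limit $Q_\infty$ as $|x|\to\infty$. Let $\mu^0,\mu^\infty$ be the invariant probability measures of $Q_0,Q_\infty$. If
\begin{equation}\label{crit}
\sum_i\mu^0_i\big(C(i)-2b(i)\big)<0\quad\text{and}\quad\sum_i\mu^\infty_i\big(C(i)-2b(i)\big)<0,
\end{equation}
then for $\tau$ below an explicit bound and every initial value,
\[
\limsup_{t\to\infty}\frac1t\log|X(t)|\le\frac12\sum_i\mu_i^0\big(C(i)-2b(i)\big)+K\tau<0\quad\text{a.s.}
\]
Theorem \ref{sharp} shows that for $d\ge2$ neither \eqref{crit} nor the order of the term $K\tau$ can be improved. If $Q_x$ has no limit, the second sum is replaced by the value of a finite-state ergodic control problem. It is not enough in that case to check the averaging condition for each matrix $Q_x$ separately. Finally, Theorem \ref{reduce} reduces the problem for an individual Lipschitz system to two continuously observed Markovian systems.

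Two difficulties have to be overcome. The first is that a sharp condition calls for the function $\log|x|$, while the held control can drive $X$ through the origin. We therefore use the logarithm only until $X$ has moved by half its length, and a linear majorant afterwards. The second is that a trajectory which is large at all observation times may visit, between them, the region where no averaging condition is assumed. An occupation time estimate shows that these visits are negligible. The general scheme, which combines local attraction, accessibility and recurrence, is classical, as is correcting a Lyapunov function by a solution of a Poisson equation; cf.\ \cite{BS,KZY,YZ}.

Section 2 contains the conditions, some basic estimates and the quantities entering the criterion. Section 3 proves the main result and states the two complementary theorems, which are proved in Appendices A and B.

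\section{Preliminary results}

Fix $\bar b>0$ such that $\|B(i)\|\le\bar b$ for all $i$, in operator norm. For $x\ne0$ put
\begin{align*}
\ell(x,i)&=\frac{\la x,a(x,i)-B(i)x\raa+\frac12\|\sigma(x,i)\|_{\HS}^2}{|x|^2}-\frac{|\sigma(x,i)^*x|^2}{|x|^4},\\
m(x,i)&=\frac{|a(x,i)|}{|x|}+\frac{\|\sigma(x,i)\|_{\HS}^2}{|x|^2}.
\end{align*}
Thus $\ell$ would be the drift of $\log|X|$ under continuous observation. We use the following conditions.
\begin{itemize}
\item[(\textbf{H1})] $a$ and $\sigma$ are locally Lipschitz in $x$, and there is $A\ge0$ with $2\la x,a(x,i)\raa+\|\sigma(x,i)\|_{\HS}^2\le2A|x|^2$ for all $(x,i)$.
\item[(\textbf{H2})] There are a bounded continuous $\beta:\R^d\times\S\to\R$ and constants $L,\theta\ge0$ such that $\ell\le\beta$ and $m\le L+\theta(\beta-\ell)$ for $x\neq0$.
\item[(\textbf{Q1})] The functions $q_{ij}$ are continuous.
\item[(\textbf{Q2})] $H_B:=\sup_{x,i}\sum_{j\ne i}q_{ij}(x)\|B(j)-B(i)\|<\infty$.
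\item[(\textbf{Q3})] Every $Q_x$ is irreducible.
\end{itemize}
In the setting of \cite{SX}, (H1) holds, and so does (H2) with $\beta=C/2-b$ and $\theta=0$. Positive $\theta$ allows superlinear growth. Condition (Q2) holds for bounded rates, and for arbitrary rates if $B$ is constant.

The solution is constructed on each sampling interval by interlacing diffusions with independent exponential clocks, as in \cite[Appendix A]{SX}. The rates are bounded on balls, so this defines it up to the exit time from every ball. We write $\p_{x,k}$ and $\E_{x,k}$ for the initial value $(x,k)$, and drop the subscripts when possible. The process starts afresh at each time $n\tau$. By (H1), $a$ and $\sigma$ vanish at $0$, so $X$ stays at $0$ once it is observed there. From now on we assume
\[
(A+2\bar b)\tau\le1 .
\]

\begin{lem}\label{mom}
Under (H1) and (Q1) the solution does not explode. With $v=B(k)x$, every stopping time $U\le\tau$ satisfies
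\begin{equation}\label{m1}
\E\big[|X(\tau)|^2\,\big|\,\F_U\big]\le\e^{2(A+\bar b)\tau}\Big(|X(U)|^2+\frac{\tau|v|^2}{2\bar b}\Big).
\end{equation}
Moreover, for $r>0$,
\begin{equation}\label{m2}
\E|X(\tau)|^2\le\e^{2(A+2\bar b)\tau}|x|^2\le8|x|^2,\qquad
\p\Big(\sup_{t\le\tau}|X(t)|\ge r\Big)\le\frac{8|x|^2}{r^2}.
\end{equation}
The same holds if $\La$ is replaced by a deterministic step function.
\end{lem}

\begin{proof}
We have $2|\la X,v\raa|\le2\bar b|X|^2+|v|^2/(2\bar b)$. By It\^o's formula and (H1),
\[
\e^{-2(A+\bar b)t}\Big(|X(t)|^2+\frac{(\tau-t)|v|^2}{2\bar b}\Big),\qquad 0\le t\le\tau,
\]
stopped when $X$ leaves a ball, is a nonnegative supermartingale. Since $|v|\le\bar b|x|$, the maximal inequality gives the last bound in \eqref{m2}, and hence nonexplosion. Fatou's lemma removes the stopping, and optional sampling gives the other bounds.
\end{proof}

We record two consequences of the construction. First, for $h:\S\to\R$ the process $h(\La(t))-\int_0^tQ_{X(s)}h(\La(s))\d s$ is a local martingale. So if $f$ is bounded and $Q_Xh(\La)\le f(X,\La)$ before a stopping time $U\le\tau$, localization gives
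\begin{equation}\label{dyn}
\E h(\La(U))-h(k)\le\E\int_0^Uf(X(s),\La(s))\d s .
\end{equation}
Second, let $\pi$ be a step function with successive values $k=i_0,i_1,\dots,i_l$ and jump times $t_1<\dots<t_l<t$. Let $X^\pi$ solve \eqref{eq} with $\pi$ in place of $\La$. For a measurable set $F$ of paths on $[0,t]$, the probability that $(X,\La)\in F$ and that the successive values of $\La$ on $[0,t]$ are $i_0,\dots,i_l$ equals
\begin{equation}\label{dens}
\int\E\Big[\one_F(X^\pi,\pi)\prod_{j=1}^lq_{i_{j-1}i_j}(X^\pi(t_j))\,\e^{-\int_0^tq_{\pi(s)}(X^\pi(s))\d s}\Big]\d t_1\cdots\d t_l .
\end{equation}
This follows by integrating out the exponential clocks one after another.

The next lemma consists of the strong law for martingales and the H\'ajek--R\'enyi--Chow inequality \cite{Chow}.

\begin{lem}\label{mart}
Let $(\mathscr G_n)$ be a filtration, and let $\eta_n$ be $\mathscr G_{n+1}$-measurable with $\E\eta_n^2\le c_0$. Put $Z_n=\sum_{j<n}(\eta_j-\E[\eta_j|\mathscr G_j])$. Then $Z_n/n\to0$ a.s., and for $u,\gamma>0$,
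\[
\p\big(|Z_n|\ge u+\gamma n\text{ for some }n\big)\le\sum_{n\ge1}\frac{c_0}{(u+\gamma n)^2}\le\frac{c_0}{u\gamma}.
\]
\end{lem}

Our criterion involves three numbers. With $\mu^0$ the invariant probability measure of $Q_0$, define
\begin{gather*}
\rho_0=\sum_i\mu^0_i\beta(0,i),\qquad\rho_*=\min_i\sup_x\beta(x,i),\\
\rho_\infty=\inf_{h:\S\to\R}\ \limsup_{|x|\to\infty}\ \max_i\big\{\beta(x,i)+Q_xh(i)\big\}.
\end{gather*}
If $\beta$ does not depend on $x$, then $\rho_*\le\rho_0$, and $\rho_*$ can be ignored below.

For bounded rates, let $\mathcal R_i$ be the compact set of limit points, as $|x|\to\infty$, of $(\beta(x,i),q_{i1}(x),\dots,q_{iM}(x))$. Let $\mathcal R$ be the set of pairs $(g,Q)$ of a vector and a matrix such that $(g_i,q_{i1},\dots,q_{iM})\in\mathcal R_i$ for each $i$. Different rows may come from different sequences of points. We write $\nu(g)=\sum_i\nu_ig_i$.

\begin{lem}\label{dual}
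If $H:=\sup_{x,i}q_i(x)<\infty$, then
\[
\rho_\infty=\max\big\{\nu(g):\ (g,Q)\in\mathcal R,\ \nu\text{ a probability vector with }\nu Q=0\big\}.
\]
\end{lem}

\begin{proof}
We use the vanishing discount argument of Markov decision theory \cite{Put}. By definition, $\rho_\infty=\inf_h\max_{\mathcal R}\max_i(g+Qh)_i$. Since $\nu(g)=\nu(g+Qh)$ when $\nu Q=0$, this is at least the stated maximum.

For $\veps>0$, the map $w\mapsto(\veps+H)^{-1}\max_{\mathcal R}(g+Qw+Hw)$, with the maximum taken coordinatewise, is a contraction for the supremum norm. As the rows can be chosen independently, its fixed point satisfies
\[
\veps w=\max_{\mathcal R}(g+Qw)=g_\veps+Q_\veps w
\]
for some $(g_\veps,Q_\veps)\in\mathcal R$. Hence $\rho_\infty\le\max_i\veps w_i=\nu_\veps(g_\veps)$, where $\nu_\veps$ is a row of the stochastic matrix $\veps(\veps I-Q_\veps)^{-1}$. Since $|\nu_\veps Q_\veps|\le2\veps$, a subsequential limit as $\veps\to0$ gives the reverse inequality.
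\end{proof}

In particular, $\rho_\infty=\mu^\infty(\beta)$ if $\beta$ does not depend on $x$ and $Q_x$ has an irreducible limit. Here are two further examples.

\begin{exa}\label{two}
Let $\S=\{1,2\}$, $C=(0,6)$ and $b=(2,2)$, so that $\beta=(-2,1)$.

(i) Take $q_{21}=1$ and $q_{12}(x)=1+n|x|^2\e^{-|x|^2}$. Then $\rho_0=\rho_\infty=-1/2$ for every $n\ge0$. The upper chain of \cite{SX} has rates $\bar q_{12}=1+n/\e$ and $\bar q_{21}=1$, and gives $\beta$ a positive mean when $n\ge3$.

(ii) Take $d\ge2$ and $q_{12}(x)=q_{21}(x)=2+x_1/\sqrt{1+|x|^2}$. Every $Q_x$ has invariant measure $(\frac12,\frac12)$, under which $\beta$ has mean $-1/2$. But the choice $q_{12}=3$, $q_{21}=1$ in Lemma \ref{dual} gives $\rho_\infty=1/4$. By Theorem \ref{sharp}(iii) below, this gain does fail for some system satisfying \eqref{C}.
\end{exa}

\begin{exa}
Let $d=1$, $a(x,i)=\alpha(i)x-x^3$, $\sigma(x,i)=x^2$ and $B=b$. Then $\ell=\alpha-b-\frac32x^2$ and $m\le|\alpha|+2x^2$. So (H1) holds, and (H2) holds with $\beta=\alpha-b-\min\{x^2,n\}$ and $\theta=4$. For large $n$, the choice $h=0$ shows that $\rho_\infty<0$. Also $\rho_*\le\rho_0$. All three numbers are therefore negative as soon as $\mu^0(\alpha)<\mu^0(b)$.
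\end{exa}

\section{Almost sure exponential stability of the controlled system}

Put
\begin{equation}\label{K}
\kappa=18A+42\bar b+9\|\beta\|_\infty,\qquad K=\kappa(L+\bar b)+\tfrac12H_B .
\end{equation}
The key point is the following estimate over one sampling interval.

\begin{lem}\label{step}
Assume (H1), (H2), (Q1), (Q2) and $(1+\theta)\kappa\tau\le1$. There is a functional $\xi$ of the path on $[0,\tau]$ such that, for every initial value $(x,k)$,
\[
|X(\tau)|\le|x|\e^{\xi},\qquad\E\xi^2\le72,\qquad
\E\xi\le\E\int_0^\tau\beta(X(t),\La(t))\d t+K\tau^2 .
\]
\end{lem}

\begin{proof}
For $x=0$ take $\xi=\int_0^\tau\beta(0,\La(t))\d t$. For $x\ne0$ let
\[
T=\tau\wedge\inf\{t:|X(t)-x|\ge|x|/2\},\qquad
\xi=\log\frac{|X(T)|}{|x|}+\frac{|X(\tau)|}{|X(T)|}-1 .
\]
The first assertion follows from $u\le\e^{u-1}$. The second follows from $|\xi|\le2+2|X(\tau)|/|x|$ and \eqref{m2}.

For the third, we omit the argument $(X(t),\La(t))$ and set
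\[
V(t)=\frac{X(t\wedge T)-x}{|x|},\qquad J=\E\int_0^T(m+\bar b)\d t,\qquad D=\E\int_0^T(\beta-\ell)\d t .
\]
On $[0,T]$ we have $|V|\le\frac12$ and $\frac12|x|\le|X|\le\frac32|x|$. So $J$ and $D$ are finite, and the stochastic integrals stopped at $T$ are martingales. The drift of $V$ has norm at most $\frac32|a|/|X|+\bar b$. Its diffusion matrix has squared norm at most $\frac94\|\sigma\|_{\HS}^2/|X|^2$. It\^o's formula and Chebyshev's inequality give
\begin{equation}\label{V}
|\E V(t)|\le\tfrac32J,\qquad\E|V(t)|^2\le\tfrac94J,\qquad\p(T<\tau)\le9J .
\end{equation}

We first consider the time before $T$. By It\^o's formula,
\[
\E\log\frac{|X(T)|}{|x|}=\E\int_0^T\Big(\ell+\frac{\la X,(B(\La)-B(k))X\raa}{|X|^2}+\frac{\la X,B(k)(X-x)\raa}{|X|^2}\Big)\d t .
\]
Applying \eqref{dyn} to $h(i)=\|B(i)-B(k)\|$ gives $\E\|B(\La(t))-B(k)\|\le H_Bt$. So the second term contributes at most $H_B\tau^2/2$. Because
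\[
\Big|\frac X{|X|^2}-\frac x{|x|^2}\Big|=\frac{|X-x|}{|X||x|},
\]
the third term is at most
\[
\la x/|x|,B(k)V(t)\raa+2\bar b|V(t)|^2 .
\]
This expression is nonnegative for $T<t\le\tau$, since then $|V(t)|=\frac12$. We may therefore integrate it over all of $[0,\tau]$, and \eqref{V} yields
\begin{equation}\label{before}
\E\Big[\log\frac{|X(T)|}{|x|}-\int_0^T\beta\,\d t\Big]\le-D+\tfrac12H_B\tau^2+6\bar b\tau J .
\end{equation}

For the time after $T$, note that $|B(k)x|\le2\bar b|X(T)|$. By \eqref{m1} and Jensen's inequality,
\[
\E\big[|X(\tau)|\,\big|\,\F_T\big]\le\e^{(A+2\bar b)\tau}|X(T)|\le\big(1+(2A+4\bar b)\tau\big)|X(T)| .
\]
The variable in the next display vanishes on $\{T=\tau\}$, so
\begin{equation}\label{after}
\E\Big[\frac{|X(\tau)|}{|X(T)|}-1-\int_T^\tau\beta\,\d t\Big]\le\big(2A+4\bar b+\|\beta\|_\infty\big)\tau\cdot9J .
\end{equation}
By (H2), $D\ge0$ and $J\le(L+\bar b)\tau+\theta D$. Adding \eqref{before} and \eqref{after} gives
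\[
\E\Big[\xi-\int_0^\tau\beta\,\d t\Big]\le-D+\tfrac12H_B\tau^2+\kappa\tau J\le K\tau^2-(1-\theta\kappa\tau)D\le K\tau^2 .\qedhere
\]
\end{proof}

Next we bound the time spent in a ball between two observations.

\begin{lem}\label{occ}
Assume (H1) and (Q1). For all $R,\veps>0$ there is $R'$ such that, for every initial value,
\[
\E\int_0^\tau\one_{\{|X(t)|\le R\}}\d t\le\veps+2\tau\,\p(|X(\tau)|\le R').
\]
\end{lem}

\begin{proof}
Choose $f\in C_c^2(\R)$ with $f'=1$ on $[-R,R]$ and $f'\ge-\veps/(2\tau)$ everywhere. Choose $\chi\in C_c^2(\R^{d-1})$ with values in $[0,1]$ and equal to $1$ on the ball of radius $R$ (take $\chi=1$ if $d=1$). Then $\varphi(z)=f(z_1)\chi(z_2,\dots,z_d)$ satisfies $\partial_1\varphi(z)\ge\one_{\{|z|\le R\}}-\veps/(2\tau)$.

Let $v=B(k)x$. If $v\ne0$, use orthonormal coordinates with first axis $-v/|v|$. In It\^o's formula for $\varphi(X)$ the control contributes $|v|\partial_1\varphi(X)$. The other drift terms are bounded uniformly in the choice of coordinates, since $\varphi$ has compact support. Hence
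\[
\E\int_0^\tau\one_{\{|X(t)|\le R\}}\d t\le\frac\veps2+\frac c{|v|}
\]
with $c>0$ independent of $(x,k)$. This settles the case $|v|\ge2c/\veps$.

If $|v|<2c/\veps$, let $U=\inf\{t:|X(t)|\le R\}$. By \eqref{m1} and Chebyshev's inequality, there is $R'$, independent of $(x,k)$, with $\p(|X(\tau)|\le R'\,|\,\F_{U\wedge\tau})\ge\frac12$ on $\{U\le\tau\}$. The expected occupation time is then at most $\tau\p(U\le\tau)\le2\tau\p(|X(\tau)|\le R')$.
\end{proof}

\begin{lem}\label{acc}
Assume the conditions of Lemma \ref{step}, (Q3), and $\rho_*+K\tau<0$. Then
\begin{equation}\label{access}
\inf_{|x|\le R,\,k\in\S}\p_{x,k}\big(|X(n\tau)|\le r\text{ for some }n\big)>0\quad\text{for all }R,r>0 .
\end{equation}
\end{lem}

\begin{proof}
Let $i_*$ attain the minimum defining $\rho_*$. By (Q1), (Q3) and compactness, there is $\veps>0$ with the following property. For $|x|\le R$ and $k\in\S$ there are distinct states $k=i_0,\dots,i_l=i_*$ such that $q_{i_{j-1}i_j}(z)\ge\veps$ for all $j$ whenever $|z-x|\le\veps$.

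Consider the step functions $\pi$ which run through these states during $(0,s)$ and then remain at $i_*$. We choose $s<\tau$, $n$ and $R'$ in turn, independently of $x$, $k$ and $\pi$, so that each of the events
\[
\Big\{\sup_{t\le s}|X^\pi(t)-x|\le\veps\Big\},\qquad\big\{|X^\pi(n\tau)|\le r\big\},\qquad\Big\{\sup_{t\le n\tau}|X^\pi(t)|\le R'\Big\}
\]
has probability at least $3/4$.

The number $s$ exists because the coefficients are locally bounded. After time $\tau$, the process $X^\pi$ solves our system in regime $i_*$ with all rates equal to zero. Lemma \ref{step} for that system gives
\[
|X^\pi(n\tau)|\le|X^\pi(\tau)|\exp(\xi_1+\dots+\xi_{n-1}),
\]
where $\E\xi_j^2\le72$ and $\E[\xi_j|\F_{j\tau}]\le(\rho_*+K\tau)\tau<0$. Since $\E|X^\pi(\tau)|^2\le8R^2$, Lemma \ref{mart} provides $n$. Iterating \eqref{m2} provides $R'$.

The three events occur together with probability at least $1/4$. By \eqref{dens},
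\[
\p_{x,k}(|X(n\tau)|\le r)\ge\frac{(\veps s)^l}{4\,l!}\exp\Big(-n\tau\max_{i,\,|z|\le R'}q_i(z)\Big).
\]
As $l<M$, this proves \eqref{access}.
\end{proof}

The last lemma passes from local to global stability. We state it for blocks of several sampling intervals, as Appendix B requires.

\begin{lem}\label{glob}
Assume (H1) and (Q1). Let $\rho<0$, and let $t_0$ be a positive integer multiple of $\tau$. Suppose that:
\begin{itemize}
\item[(a)] there are $h:\S\to\R$ and a functional $\eta$ of the path on $[0,t_0]$ such that $\sup_{x,k}\E_{x,k}\eta^2<\infty$,
\[
|X(t_0)|\e^{h(\La(t_0))}\le|X(0)|\e^{h(\La(0))+\eta},\qquad\lim_{r\downarrow0}\sup_{|x|\le r,\,k}\E_{x,k}\eta\le\rho t_0;
\]
\item[(b)] \eqref{access} holds;
\item[(c)] $\p_{x,k}(|X(n\tau)|\to\infty)=0$ for all $(x,k)$.
\end{itemize}
Then $\limsup_{t\to\infty}t^{-1}\log|X(t)|\le\rho$ a.s.\ for every initial value.
\end{lem}

\begin{proof}
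Let $\eta_j$ be $\eta$ evaluated on $[jt_0,(j+1)t_0]$, and let $\hat h=\max h-\min h$. Then
\begin{equation}\label{prod}
|X(nt_0)|\le|x|\exp\big(\hat h+\eta_0+\dots+\eta_{n-1}\big).
\end{equation}
By \eqref{m2}, $\p_{x,k}(\sup_{t\le t_0}|X(t)|>n|x|)\le c/n^2$ uniformly in $(x,k)$. The Borel--Cantelli lemma shows that almost surely
\begin{equation}\label{between}
\sup_{nt_0\le t\le(n+1)t_0}|X(t)|\le n|X(nt_0)|\quad\text{for all large }n.
\end{equation}
On the event $\Omega_0=\{X(n\tau)\to0\}$, condition (a) and Lemma \ref{mart} give $\limsup_nn^{-1}\sum_{j<n}\eta_j\le\rho t_0$. By \eqref{prod} and \eqref{between}, the assertion holds on $\Omega_0$. It remains to show that $\p(\Omega_0)=1$.

Choose $\gamma,r_1>0$ with $\E_{x,k}\eta\le-2\gamma$ for $|x|\le r_1$. By Lemma \ref{mart} there is $u$, independent of the initial value, such that $|Z_n|<u+\gamma n$ for all $n$ with probability at least $\frac12$. If $|x|\le r:=r_1\e^{-u-\hat h}$, then on this event \eqref{prod} gives $|X(nt_0)|\le r_1\e^{-\gamma n}$ by induction on $n$. In view of \eqref{between}, $\p_{x,k}(\Omega_0)\ge\frac12$ for $|x|\le r$.

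By (b) and the strong Markov property of the sampled chain, $\p_{x,k}(\Omega_0)$ is bounded away from zero on bounded sets. L\'evy's zero-one law gives
\[
\p_{X(n\tau),\La(n\tau)}(\Omega_0)=\p(\Omega_0|\F_{n\tau})\longrightarrow\one_{\Omega_0}\quad\text{a.s.}
\]
By (c), the left side a.s.\ does not tend to zero. Hence $\p(\Omega_0)=1$.
\end{proof}

We come to the main result.

\begin{thm}\label{main}
Assume (H1), (H2) and (Q1)--(Q3), and let $\kappa,K$ be given by \eqref{K}. If
\begin{equation}\label{cond}
(1+\theta)\kappa\tau\le1\quad\text{and}\quad\max\{\rho_0,\rho_\infty,\rho_*\}+K\tau<0,
\end{equation}
then for every initial value the solution of \eqref{eq}--\eqref{sw} satisfies
\[
\limsup_{t\to\infty}\frac1t\log|X(t)|\le\rho_0+K\tau<0\quad\text{a.s.}
\]
\end{thm}

\begin{proof}
We apply Lemma \ref{glob} with $t_0=\tau$ and $\rho=\rho_0+K\tau$. Condition (b) is Lemma \ref{acc}.

For (a), the irreducibility of $Q_0$ gives $h$ with $\beta(0,i)+Q_0h(i)=\rho_0$ for all $i$. Put $\eta=\xi+h(\La(\tau))-h(\La(0))$, with $\xi$ from Lemma \ref{step}. Given $\veps>0$, choose $r$ such that $\beta(z,i)+Q_zh(i)\le\rho_0+\veps$ for $|z|\le r$. Let $U=\tau\wedge\inf\{t:|X(t)|\ge r\}$. Since $h$ and $\beta$ are bounded, Lemma \ref{step} and \eqref{dyn} give
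\[
\E\eta\le(\rho_0+\veps+K\tau)\tau+c\,\p(U<\tau)
\]
with $c$ independent of $(x,k)$. By \eqref{m2}, the last term tends to $0$ as $x\to0$. This proves (a).

For (c), take $\rho'>\rho_\infty$ with $\rho'+K\tau<0$. By the definition of $\rho_\infty$ and (Q1), there are $h':\S\to\R$ and $R,G>0$ such that
\[
\beta(z,i)+Q_zh'(i)\le\rho'+G\one_{\{|z|\le R\}}\quad\text{for all }(z,i).
\]
Choose $\veps>0$ with $\gamma:=-(\rho'+K\tau)\tau-G\veps>0$. Take $R'$ from Lemma \ref{occ}, and put
\[
\eta'=\xi+h'(\La(\tau))-h'(\La(0))-2G\tau\one_{\{|X(\tau)|\le R'\}} .
\]
Lemmas \ref{step} and \ref{occ} together with \eqref{dyn} give $\E_{x,k}\eta'\le-\gamma$ for all $(x,k)$. Let $\xi_j$ and $\eta_j'$ be these functionals on $[j\tau,(j+1)\tau]$. By Lemma \ref{mart}, $\sum_{j<n}\eta'_j\to-\infty$ a.s.

On $\{|X(n\tau)|\to\infty\}$ only finitely many of the indicators are nonzero, so $\sum_{j<n}\xi_j\to-\infty$ a.s.\ there. But $|X(n\tau)|\le|x|\exp(\sum_{j<n}\xi_j)$. The event is therefore null, which is (c).
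\end{proof}

\begin{rem}\label{compare}
One hypothesis of \cite[Theorem 3.4]{SX} is $\eta_{3,C}>0$. It says that $\E\exp(3\int_0^tC(\bar\La(s))\d s)$ decays exponentially for the upper chain $\bar\La$. This is impossible for $C\ge0$, as is assumed there. If $C$ may change sign, it implies $\bar\mu(C)<0$ by Jensen's inequality, whatever the gain. Here $\bar\mu$ and $\mu^*$ denote the invariant measures of the upper and lower chains.

Theorem \ref{main} also covers the natural repaired condition $\bar\mu(C)<2\mu^*(b)$. Indeed, in the two-state setting of that theorem, $\mu^0$ and every $\nu$ in Lemma \ref{dual} give state $2$ a mass in $[\mu^*_2,\bar\mu_2]$. For nondecreasing $b$ and $C$, it follows that $\max\{\rho_0,\rho_\infty,\rho_*\}\le\frac12\bar\mu(C)-\mu^*(b)$. Example \ref{two}(i) shows that our condition is strictly weaker.
\end{rem}

To discuss necessity, fix $C:\S\to\R$ and the rates. Let $\C$ be the class of globally Lipschitz pairs $(a,\sigma)$ satisfying \eqref{C}. Take $B(i)=b(i)I$ and $\beta=C/2-b$. We call $b$ \emph{stabilizing} if, for each $(a,\sigma)\in\C$ and all sufficiently small $\tau$ (depending on the pair), $X(t)\to0$ a.s.\ from every initial value. Under (Q1)--(Q3), Theorem \ref{main} shows that $b$ is stabilizing when $\rho_0<0$ and $\rho_\infty<0$.

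\begin{thm}\label{sharp}
Let $d\ge2$, $b\ge0$ and $b\not\equiv0$. Assume (Q1), (Q3) and $H=\sup_{x,i}q_i(x)<\infty$.
\begin{itemize}
\item[(i)] There are $(a,\sigma)\in\C$ and $\tau_1>0$ such that, for $\tau\le\tau_1$ and $X(0)\ne0$,
\[
\liminf_{t\to\infty}\frac1t\log|X(t)|\ge\rho_0+\tau\quad\text{a.s.\ on }\{X(t)\to0\}.
\]
In particular $\p(X(t)\to0)=0$ if $-\rho_0<\tau\le\tau_1$, and $b$ is not stabilizing if $\rho_0\ge0$.
\item[(ii)] If $Q_x$ has an irreducible limit as $|x|\to\infty$, then $b$ is stabilizing if and only if \eqref{crit} holds.
\item[(iii)] Suppose that $Q_{r\omega}$ converges as $r\to\infty$, uniformly in $|\omega|=1$, and that all matrices occurring in $\mathcal R$ are irreducible. If $\rho_\infty>0$, then $b$ is not stabilizing.
\end{itemize}
\end{thm}

The proof is in Appendix A. It shows that, for the pair in (i), the numbers $\kappa$, $K$ and $1/\tau_1$ are bounded in terms of $H$, $\max|C|$, $\bar b$ and $1/\mu^0(b)$. So even for constant rates, the range $\tau<|\rho_0|/K$ in \eqref{cond} has the optimal order as $\rho_0\uparrow0$.

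An individual system may be stable for reasons which $\ell$ does not detect. For a constant rate matrix $Q$, let $\La^Q$ be a Markov chain with generator $Q$, independent of $W$. Consider the continuously observed system
\[
\d Y^Q=\big[a(Y^Q,\La^Q)-B(\La^Q)Y^Q\big]\d t+\sigma(Y^Q,\La^Q)\d W,
\]
and put
\[
\lambda(Q)=\inf_{t>0}\frac1t\sup_{x\ne0,\,k}\E_{x,k}\log\frac{|Y^Q(t)|}{|x|}.
\]
By Jensen's inequality, $\lambda(Q)<0$ whenever $\E|Y^Q(t)|^p\le c\,\e^{-\gamma t}|x|^p$ for some $p,c,\gamma>0$. Any criterion giving such a bound for Markovian switching can thus be used in the following theorem, which is proved in Appendix B.

\begin{thm}\label{reduce}
Let $a,\sigma$ be globally Lipschitz and vanish at $0$. Assume (Q1) and $Q_x\to Q_\infty$ as $|x|\to\infty$. Assume also that $q_{ij}(0)>0$ implies $q_{ij}(x)>0$ for all $x$. If $\lambda(Q_0)<\rho<0$ and $\lambda(Q_\infty)<0$, then there is $\tau_0>0$ such that, for $\tau<\tau_0$ and every initial value,
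\[
\limsup_{t\to\infty}\frac1t\log|X(t)|\le\rho\quad\text{a.s.}
\]
\end{thm}

\begin{rem}
The necessity in Theorem \ref{sharp} concerns the class $\C$, not each of its members. The case $\rho_\infty=0$ is left open when the limit of the rates depends on the direction. We have not optimized the constants in \eqref{K}, and we do not treat response lags.
\end{rem}

\appendix
\setcounter{section}{1}\setcounter{equation}{0}
\section*{Appendix A: Proof of Theorem \ref{sharp}}

Write $\alpha=C/2$. For a function $g(x,i)$ put $\Delta g=g(X(\tau),\La(\tau))-g(X(0),\La(0))$.

\medskip\noindent\textbf{Step 1: A criterion for escape.}
Let $\mathcal K\subset\R^d\setminus\{0\}$ be a nonempty cone which $X$ never leaves. Suppose that $g(x,i)-\log|x|$ is bounded on $\mathcal K\times\S$, that $\Delta g$ is uniformly bounded for initial values there, and that
\begin{equation}\label{esc}
\liminf_{|x|\to\infty,\ x\in\mathcal K}\ \min_k\E_{x,k}\Delta g>0 .
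\end{equation}
Choose $R,\gamma>0$ with $\E_{x,k}\Delta g\ge2\gamma$ for $x\in\mathcal K$, $|x|\ge R$. Apply Lemma \ref{mart} to the successive increments of $g$. For a suitable $u$, the event $\{|Z_n|<u+\gamma n\text{ for all }n\}$ has probability at least $\frac12$. If $x\in\mathcal K$ is large enough, induction gives $|X(n\tau)|\ge R\e^{\gamma n}$ for all $n$ on this event. So almost sure convergence to $0$ fails.

\medskip\noindent\textbf{Step 2: Proof of (i) and (ii).}
For $N>0$ take
\[
a(x,i)=(\alpha(i)-N)x,\qquad\sigma(x,i)=\sqrt{\frac{2N}{d-1}}\Big(|x|I-\frac{xx^*}{|x|}\Big),\qquad\sigma(0,i)=0 .
\]
Then $\sigma^*x=0$ and $\|\sigma\|_{\HS}^2=2N|x|^2$. The pair is Lipschitz and satisfies \eqref{C} with equality. Let $x\ne0$ and $N\tau\le1$. In this step, $c$ and $c_1$ depend only on $H$, $\max|\alpha|$ and $\bar b$, and not on $N$.

On $[0,\tau]$ we have $\d|X|^2=2\big(\alpha(\La)|X|^2-b(k)\la X,x\raa\big)\d t$. Hence, for small $\tau$,
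\begin{equation}\label{rad}
\big||X(t)|/|x|-1\big|\le c\tau\le\tfrac12 .
\end{equation}
The process $\phi(t)=\la X(t),x\raa/|x|^2$ is then bounded by $2$, and
\[
\frac{\d}{\d t}\log|X|=\alpha(\La)-b(k)\phi\frac{|x|^2}{|X|^2}\ge\alpha(\La)-b(k)\phi-c\tau .
\]
By \eqref{eq}, $(\E\phi)'\le-N\E\phi+c$. So $\E\phi(t)\le\e^{-Nt}+ct\le1-Nt/2+ct$. Also $\p(\La(t)\ne k)\le Ht$. As $b\ge0$, it follows that
\begin{equation}\label{low}
\E\log\frac{|X(\tau)|}{|x|}\ge\E\int_0^\tau\tilde\beta(\La(t))\d t,\qquad\tilde\beta:=\beta+\frac{N\tau}4b-c_1\tau .
\end{equation}

Take $N=4(c_1+1)/\mu^0(b)$, so that $\mu^0(\tilde\beta)=\rho_0+\tau$. Let $h$ solve $\tilde\beta+Q_0h=\rho_0+\tau$, and put $g(x,i)=\log|x|+h(i)$. By \eqref{rad}, $\Delta g$ is bounded and $X$ never vanishes. Dynkin's formula, \eqref{rad}, \eqref{low} and (Q1) give
\[
\liminf_{x\to0}\min_k\E_{x,k}\Delta g\ge(\rho_0+\tau)\tau .
\]
The strong law in Lemma \ref{mart} and \eqref{rad} now prove (i).

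In (ii), only the necessity of $\mu^\infty(\beta)<0$ remains to be shown. Repeat the last paragraph with $Q_\infty,\mu^\infty$ in place of $Q_0,\mu^0$. This gives
\[
\liminf_{|x|\to\infty}\min_k\E_{x,k}\Delta g\ge(\mu^\infty(\beta)+\tau)\tau .
\]
If $\mu^\infty(\beta)\ge0$, Step 1 applies with $\mathcal K=\R^d\setminus\{0\}$ for all small $\tau$.

\medskip\noindent\textbf{Step 3: Proof of (iii).}
The limit $\hat Q_\omega=\lim_{r\to\infty}Q_{r\omega}$ is continuous in $\omega$. The maximum in Lemma \ref{dual} is therefore attained at a matrix whose $i$th row is that of $\hat Q_{\omega_i}$, for some unit vectors $\omega_1,\dots,\omega_M$. This matrix is irreducible, so there is $h$ with
\begin{equation}\label{pois}
\beta(i)+\hat Q_{\omega_i}h(i)=\rho_\infty,\qquad i\in\S .
\end{equation}
We construct a drift which, in regime $i$, turns $X$ quickly towards $\omega_i$.

Let $y$ be the stereographic projection onto $\R^{d-1}$ from a point of the sphere different from all $\omega_i$. Extend it by $y(x)=y(x/|x|)$. Put
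\[
y_i=y(\omega_i),\quad r_0=1+\max_i|y_i|,\quad\mathcal K=\{x\ne0:|y(x)|\le r_0\},\quad w(x,i)=|y(x)-y_i|^2 .
\]
Let $F_i$ be a smooth tangent vector field on the sphere which, in the coordinate $y$, equals $y_i-y$ for $|y|\le r_0+1$. Then
\[
a(x,i)=\alpha(i)x+N|x|F_i(x/|x|),\qquad a(0,i)=0,\qquad\sigma=0
\]
defines a member of $\C$. By \eqref{pois} and compactness, there is $D>0$ such that
\[
\beta(i)+\hat Q_\omega h(i)+2Dw(\omega,i)\ge\tfrac34\rho_\infty\quad\text{for }\omega\in\mathcal K,\ |\omega|=1,\ i\in\S .
\]
Fix $N$ with $4r_0^2HD/N\le\rho_\infty/4$. The constants in $O(\cdot)$ below may depend on $N$, but not on the initial value.

For small $\tau$ and $t\le\tau$ we have $|X(t)-x|=O(\tau)|X(t)|$. So, as long as $|y(X)|\le r_0+1$,
\[
\frac{\d}{\d t}\log|X|=\alpha(\La)-b(k)+O(\tau),\qquad\frac{\d}{\d t}y(X)=N\big(y_\La-y(X)\big)+O(\tau).
\]
Since $\la y,y_i-y\raa\le-|y|$ for $|y|\ge r_0$, the cone $\mathcal K$ is invariant for small $\tau$.

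Put $g(x,i)=\log|x|+h(i)-(D/N)w(x,i)$. On $\mathcal K$ we have $0\le w\le4r_0^2$. Using Dynkin's formula and $\p(\La(t)\ne k)\le Ht$, we get
\[
\E\Delta g\ge\E\int_0^\tau\Big(\beta(\La)+Q_Xh(\La)+2Dw(X,\La)-\frac{4r_0^2HD}N\Big)\d t-O(\tau^2).
\]
The left side of \eqref{esc} is thus at least $\rho_\infty\tau/2-O(\tau^2)$, which is positive for small $\tau$. Step 1 completes the proof.\qed

\setcounter{section}{2}\setcounter{equation}{0}
\section*{Appendix B: Proof of Theorem \ref{reduce}}

Condition (H1) holds and the rates are bounded. We verify (a)--(c) of Lemma \ref{glob}. Step 1 adapts the finite-time comparison method of \cite{M16,Song}.

\medskip\noindent\textbf{Step 1: Constant rates.}
Let $Q\in\{Q_0,Q_\infty\}$ and $\lambda(Q)<\lambda'<0$, with $\lambda'=\rho$ in the case of $Q_0$. Fix $t>0$ such that $\sup_{x\neq0,k}\E\log(|Y^Q(t)|/|x|)<\lambda't$. For $\tau\le1$ put $t_0=\lceil t/\tau\rceil\tau$. Let $X^Q$ solve \eqref{eq} with $\La^Q$ in place of $\La$. Constants $c$ do not depend on $x$, $k$ or $\tau$.

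For $s\le t+1$ we have
\begin{equation}\label{fin}
\E\frac{|x|^2}{|Y^Q(s)|^2}\le c,\qquad\E|X^Q(s)-Y^Q(s)|^2+\E|Y^Q(t_0)-Y^Q(t)|^2\le c\tau|x|^2 .
\end{equation}
The first bound follows from It\^o's formula for $|Y^Q|^{-2}$ and linear growth. For the second, increments of $X^Q$ and $Y^Q$ over a time at most $\tau$ have second moment at most $c\tau|x|^2$. Given the past, $\La^Q$ jumps in such a time with probability at most $c\tau$. Hence
\[
\E\big|B(\La^Q(\de(s)))X^Q(\de(s))-B(\La^Q(s))X^Q(s)\big|^2\le c\tau|x|^2,
\]
and Gronwall's inequality applies.

Let $f(z)=\log(\veps+|z|/|x|)$. By \eqref{fin},
\[
\E f(X^Q(t_0))\le\E f(Y^Q(t))+\frac{c\sqrt\tau}\veps\le\E\log\frac{|Y^Q(t)|}{|x|}+c\veps+\frac{c\sqrt\tau}\veps .
\]
We can thus fix $\veps,\gamma>0$ such that, for all small $\tau$,
\begin{equation}\label{neg}
\E_{x,k}f(X^Q(t_0))\le\lambda't_0-\gamma,\qquad x\ne0,\ k\in\S .
\end{equation}
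By iterating \eqref{m2}, the second moments of $f(X^Q(t_0))$ and $f(X(t_0))$ are bounded uniformly in $x$, $k$ and $\tau$.

\medskip\noindent\textbf{Step 2: Conditions (a) and (c).}
Drive $(X,\La)$ and $(X^Q,\La^Q)$ by the same $W$, and obtain their jumps from $i$ to $j$ by thinning the same Poisson random measure. The two processes agree until the first jump accepted by only one of them. They therefore differ on $[0,t_0]$ with probability at most
\[
p(x,k)=\E\int_0^{t+1}\sum_{i\ne j}\big|q_{ij}(X^Q(s))-q_{ij}\big|\d s,\qquad Q=(q_{ij}).
\]
In the case of $Q_0$, $p(x,k)\to0$ as $x\to0$ by \eqref{m2}. In the case of $Q_\infty$, \eqref{fin} gives, for every $R$,
\[
\p(|X^Q(s)|\le R)\le c\big(R/|x|+\tau^{1/4}\big)^2+c\sqrt\tau,
\]
so that $\limsup_{|x|\to\infty}p(x,k)\le c\sqrt\tau$.

Put $\eta=f(X(t_0))$ for $x\ne0$, and $\eta=\lambda't_0$ for $x=0$. By \eqref{neg} and the Cauchy--Schwarz inequality, for small $\tau$,
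\[
\limsup\ \max_k\E_{x,k}\eta\le\lambda't_0-\gamma+c\tau^{1/4}\le\lambda't_0,
\]
where $x\to0$ in the case of $Q_0$ and $|x|\to\infty$ in the case of $Q_\infty$. Moreover $|X(t_0)|\le|x|\e^\eta$. The first case is (a) with $h=0$. In the second case, Lemma \ref{mart} shows that $X(nt_0)\to0$ a.s.\ on $\{|X(n\tau)|\to\infty\}$. So this event is null, which is (c).

\medskip\noindent\textbf{Step 3: Condition (b).}
Take $Q=Q_0$ and $R,r>0$. By \eqref{neg}, Lemma \ref{mart} and \eqref{m2}, we can choose $n$, and then $R'$ and $l$, so that for all $|x|\le R$ and all $k$ the following holds with probability at least $\frac12$:
\[
|X^Q(nt_0)|\le r,\qquad\sup_{s\le nt_0}|X^Q(s)|\le R',\qquad\La^Q\text{ has at most }l\text{ jumps in }[0,nt_0].
\]
By the positivity assumption and (Q1), there is $c'>0$ with $q_{ij}(z)\ge c'q_{ij}(0)$ for $i\ne j$ and $|z|\le R'$. On this set of paths, the integrand of \eqref{dens} for the rates $Q_x$ is therefore at least a positive constant times the integrand for $Q_0$. This proves \eqref{access}, and Lemma \ref{glob} gives the theorem.\qed

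\end{document}
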